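\documentclass[a4paper]{article}

\usepackage{amssymb, amsmath, amsthm, enumerate}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\ora}[1]{\overrightarrow{#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{The minimum number of arcs in a pushably $3$-critical oriented graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A pushably $3$-critical oriented graph is a subgraph-minimal oriented graph with no pushable $3$-coloring. Das, Pavan P~D, Sen and Taruni proved that, with four exceptions, such a graph on $n$ vertices has at least $\frac{15n+2}{13}$ arcs. We raise the bound to $\frac{6n-2}{5}$, with the same four exceptions. For every $n\geq 8$ we also construct a planar example with exactly $\lceil\frac{6n-2}{5}\rceil$ arcs, so the minimum number of arcs is determined for all these orders. It follows that oriented graphs of girth at least $12$ in the projective plane, and of girth at least $13$ in the torus or the Klein bottle, are pushably $3$-colorable. The value $13$ is optimal for the torus. The proof analyzes the case of equality in a shortest-vector argument, and needs neither discharging nor a computer.
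\end{abstract}

\section{Introduction}

By an \textit{oriented graph} $\ora{G}$ we mean an orientation of a finite simple graph $G$. We write $V(\ora{G})$ and $A(\ora{G})$ for its vertex set and its arc set. A \textit{homomorphism} between oriented graphs is a map on the vertices that sends arcs to arcs, respecting their directions.

\textit{Pushing} a vertex set $X$ reverses every arc with exactly one end in $X$. Two oriented graphs are \textit{push equivalent} if some push turns one into a copy of the other. We say that $\ora{G}$ is \textit{pushably $k$-colorable} if an oriented graph push equivalent to it has a homomorphism to an oriented graph on $k$ vertices. The least such $k$ is the \textit{pushable chromatic number} $\chi_p(\ora{G})$, introduced by Klostermeyer and MacGillivray~\cite{KM}. If $\chi_p(\ora{G})>k$ while all proper subgraphs of $\ora{G}$ are pushably $k$-colorable, then $\ora{G}$ is \textit{pushably $k$-critical}.

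Four small pushably $3$-critical oriented graphs, identified in~\cite{DPST}, play a special role. Let $P_j$ be the directed path with $j$ arcs, and let $P_j'$ be obtained from it by reversing the first arc. Both are regarded as running from the first vertex of $P_j$ to the last. The oriented graph $\ora{C}_{-4}$ is $P_4'$ with its ends identified. The oriented graphs $\ora{E}_1,\ora{E}_2,\ora{E}_3$ are the subdivisions of $K_4$ given in Table~\ref{tab:E}.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|cccccc|}
\hline
 & $v_1v_2$ & $v_1v_3$ & $v_2v_3$ & $v_1v_4$ & $v_2v_4$ & $v_3v_4$\\
\hline
$\ora{E}_1$ & $P_4'$ & $P_4$ & $P_4$ & $P_1'$ & $P_1'$ & $P_1$\\
$\ora{E}_2$ & $P_2$ & $P_2$ & $P_2$ & $P_3$ & $P_3$ & $P_3$\\
$\ora{E}_3$ & $P_4'$ & $P_2$ & $P_2$ & $P_3$ & $P_3$ & $P_1'$\\
\hline
\end{tabular}
\caption{The column $v_iv_j$ shows the path from $v_i$ to $v_j$. Each of the three graphs has $13$ vertices, $15$ arcs and girth $6$.}
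\label{tab:E}
\end{table}

Call an oriented graph \textit{exceptional} if it is push equivalent to one of these four. We prove the following.

\begin{theorem}\label{th main}
Let $\ora{G}$ be a pushably $3$-critical oriented graph on $n$ vertices that is not exceptional. Then
$$|A(\ora{G})|\geq \max\left\{n+2,\ \frac{6n-2}{5}\right\}.$$
Moreover, for every $n\geq 8$ there is a non-exceptional planar pushably $3$-critical oriented graph with $n$ vertices and exactly $\left\lceil\frac{6n-2}{5}\right\rceil$ arcs.
\end{theorem}

\subsection{Preliminaries}

A \textit{$\Z_6$-coloring} of $\ora{G}$ is a map $f:V(\ora{G})\to\Z_6$ such that $f(y)-f(x)\in\{1,2\}$ for every arc $xy$. Equivalently, it is a homomorphism to the orientation of $K_{2,2,2}$ that is called $AT(\ora{C}_3)$ in~\cite{DPST}. The next fact is a special case of a result of~\cite{KM}.

\begin{proposition}\label{prop Z6}
An oriented graph is pushably $3$-colorable if and only if it has a $\Z_6$-coloring.
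\end{proposition}

\begin{proof}
The two orientations of a triangle are push equivalent, so we may take the target to be the directed cycle on $\Z_3$. Encode a pushed set $X$ and a map $c:V(\ora{G})\to\Z_3$ by the map $f$ to $\Z_6$ that is odd exactly on $X$ and satisfies $f\equiv -c\pmod 3$. An arc $xy$ that is not reversed requires $c(y)-c(x)=1$, which reads $f(y)-f(x)=2$. An arc $xy$ that is reversed requires $c(x)-c(y)=1$, which reads $f(y)-f(x)=1$.
\end{proof}

From now on \textit{colorable} means having a $\Z_6$-coloring, and \textit{critical} means pushably $3$-critical. For an oriented graph $B$ with an ordered pair $(x,y)$ of \textit{terminals}, let $S(B)$ be the set of values of $f(y)-f(x)$ over all $\Z_6$-colorings $f$ of $B$. The terminals of a path are its ends. Along a path a forward arc contributes an element of $\{1,2\}$, and a backward arc contributes an element of $\{4,5\}=3+\{1,2\}$. This gives the following.

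\begin{observation}\label{obs paths}
If $P$ is an oriented path with $j$ arcs, $b$ of them backward, then $S(P)=3b+\{j,j+1,\ldots,2j\}$ modulo $6$. Thus $S(P)=\Z_6$ for $j\geq5$, and for $1\leq j\leq 4$ the set $S(P)$ appears in Table~\ref{tab:paths}.
\end{observation}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|cccc|}
\hline
$j$ & $1$ & $2$ & $3$ & $4$\\
\hline
$S(P_j)$ & $\{1,2\}$ & $\{2,3,4\}$ & $\{3,4,5,0\}$ & $\Z_6\setminus\{3\}$\\
$S(P_j')$ & $\{4,5\}$ & $\{5,0,1\}$ & $\{0,1,2,3\}$ & $\Z_6\setminus\{0\}$\\
\hline
\end{tabular}
\caption{The color differences permitted by short paths.}
\label{tab:paths}
\end{table}

\begin{observation}\label{obs E}
None of $\ora{E}_1,\ora{E}_2,\ora{E}_3$ is colorable.
\end{observation}

\begin{proof}
Suppose that $f$ is a $\Z_6$-coloring. After adding a constant we have $f(v_4)=0$. In $\ora{E}_1$ we get $\{f(v_1),f(v_2)\}=\{1,2\}$ and $f(v_3)\in\{4,5\}$, so $f(v_3)$ differs by $3$ from $f(v_1)$ or $f(v_2)$, which is forbidden. In $\ora{E}_2$ the colors of $v_1,v_2,v_3$ would be three elements of $\{0,1,2,3\}$, no two of them equal or consecutive. In $\ora{E}_3$ we have $f(v_3)\in\{1,2\}$. The first value forces $f(v_1)=f(v_2)=3$ and the second forces $f(v_1)=f(v_2)=0$, whereas these two colors must differ.
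\end{proof}

\subsection{Motivations and applications}

Kostochka and Yancey~\cite{KY} showed that a minimal non-$3$-colorable graph on $n$ vertices has at least $\frac{5n-2}{3}$ edges. For circular $3$-colorings of signed graphs, Beaudou, Haxell, Nurse, Sen and Wang~\cite{BHNSW} obtained the corresponding bound $\frac{3n-1}{2}$. For pushable colorings, the best bound we know of is the following, which was proved by the potential method, discharging and a computer check.

\begin{theorem}[Das, Pavan P~D, Sen and Taruni~\cite{DPST}]\label{th DPST}
A non-exceptional critical oriented graph on $n$ vertices has at least $\frac{15n+2}{13}$ arcs.
\end{theorem}

Since $\frac{15n+2}{13}=\frac{3}{13}(n+2)+\frac{10}{13}\cdot\frac{6n-2}{5}$, Theorem~\ref{th main} implies Theorem~\ref{th DPST}. It also shows that $n=12$, the order of the tight example in~\cite{DPST}, is the only order at which equality can hold in Theorem~\ref{th DPST}. Our proof does not use Theorem~\ref{th DPST}.

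The signed problem is a special case of the oriented one. Indeed, $S(P_2)$ and $S(P_2')$ are precisely the differences permitted on a positive and on a negative edge in a circular $\frac62$-coloring. Replacing edges by these paths turns the critical signed graphs of edge density $\frac32$ constructed in~\cite{BHNSW} into critical oriented graphs of arc density $\frac65$. So it is implicit in~\cite{BHNSW} that no coefficient larger than $\frac65$ is possible.

Our main tool is the lattice-coset method of Alon, Buci\'c and Davies~\cite{ABD}. Jafari~\cite{Jafari} used it to prove that a graph with $q$ edge-disjoint spanning trees has an orientation with any prescribed out-degrees modulo $q$, provided their sum is congruent to the number of edges. Naserasr~\cite{Naserasr} recast the argument in terms of electrical networks and applied it to signed planar graphs. The result closest to ours in method is Jafari's bound of $3n-7$ on the number of edges of a $3$-flow-critical graph with $n\geq5$ vertices. As he does, we pass to reduced graphs, and we use integrality to see that a violated inequality must be violated by a definite amount. These known ideas, transferred from cuts to cycles, account for the coefficient $\frac65$. The exact bound and the list of exceptions come from a further step, which is different from his treatment of equality: we move between the shortest vectors of a lattice coset and compare the Hamiltonian cycles that they determine.

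\medskip

Borodin, Kostochka, Ne\v{s}et\v{r}il, Raspaud and Sopena~\cite{BKNRS} proved that girth at least $11$ and maximum average degree less than $\frac{16}{7}$ guarantee colorability. In~\cite{DPST} these values were improved to $5$ and $\frac{30}{13}$. Here the \textit{maximum average degree} $mad(G)$ is the largest average degree of a subgraph of $G$. From girth $7$ on we can go further.

\begin{corollary}\label{cor mad}
Let $g\geq7$. If $\ora{G}$ has girth at least $g$ and $mad(G)<\max\left\{\frac73,\frac{12}{5}-\frac{4}{5g}\right\}$, then $\chi_p(\ora{G})\leq3$.
\end{corollary}

\begin{proof}
Otherwise $\ora{G}$ has a critical subgraph. It has $n\geq g$ vertices and is not exceptional, so its average degree is at least $\max\{2+\frac4n,\frac{12}{5}-\frac{4}{5n}\}$. This is at least $\frac{12}{5}-\frac{4}{5g}$. It is also at least $\frac73$, by the first term if $n\leq12$ and by the second if $n\geq 12$.
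\end{proof}

For planar and projective planar graphs, girth $15$ was shown to suffice in~\cite{DPST}. The planar case of part (i) below also follows by duality from Jafari's orientation theorem with $q=6$, and we do not claim that case as new.

\begin{corollary}\label{cor surfaces}
We have $\chi_p(\ora{G})\leq3$ in each of the following cases:
\begin{enumerate}[(i)]
\item $G$ is planar or projective planar and has girth at least $12$,
\item $G$ embeds in the torus or the Klein bottle and has girth at least $13$.
\end{enumerate}
For the torus, $13$ cannot be replaced by $12$.
\end{corollary}

\begin{proof}
Suppose that there is a critical subgraph, with $n$ vertices and $m$ arcs. It is not exceptional. In case (i) Euler's formula gives $m\leq\frac65(n-1)$, contrary to Theorem~\ref{th main}.

In case (ii) we get $\frac{6n-2}{5}\leq m\leq\frac{13n}{11}$, so $n\leq22$ and $m\leq26$. Let $r=m-n+1$ be the dimension of the binary cycle space. Theorem~\ref{th main} says that $r\geq3$ and $m\leq6r-4$. An edge belongs to at most half of the members of any subspace. Hence a $d$-dimensional subspace whose nonzero members have at least $\ell$ edges forces $m\geq\ell(2-2^{1-d})$. With $d=3$ and $\ell=13$ we find $m\geq23$, and therefore $r\geq5$. The members of even size then form a subspace of dimension at least $4$. With $d=4$ and $\ell=14$ we find $m>26$, a contradiction.

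Finally, embed $K_7$ in the torus and replace each edge by $P_4'$. The result has girth $12$, and a $\Z_6$-coloring would give distinct colors to its seven branch vertices.
\end{proof}

In the plane girth $9$ is known not to suffice (see~\cite{DPST}), so two values remain.

\begin{problem}
Is every oriented planar graph of girth at least $11$, or even at least $10$, pushably $3$-colorable?
\end{problem}

\section{Proof of Theorem~\ref{th main}}

We start with the examples that attain the bound. We then introduce a potential for graphs with edge lengths and state a Gap Lemma, which describes the graphs of small potential. The Gap Lemma is proved in Sections~\ref{sec lattice} and~\ref{sec equality}, and the exceptional graphs are identified in Section~\ref{sec exceptions}.

\subsection{Tightness}

If two oriented graphs with terminals are joined in series, their sets $S$ add. If they are joined in parallel, which we denote by $\parallel$, their sets intersect. A path with an arc deleted imposes no condition on its ends. All the graphs built below are planar, simple, non-exceptional and without isolated vertices. To prove one of them critical, it is enough to show that it is not colorable and becomes colorable when any one arc is deleted.

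\begin{lemma}\label{lem tight}
For every $n\geq8$ there is a non-exceptional planar critical oriented graph with $n$ vertices and $\lceil\frac{6n-2}{5}\rceil$ arcs.
\end{lemma}

\begin{proof}
\textbf{Case 1: $n\leq14$.} Consider the following six cycles with terminals, indexed by their lengths.
$$
\begin{array}{llll}
R_3=P_1\parallel P_2, & S=\{2\}; &\quad R_3'=P_1\parallel P_2', & S=\{1\};\\
R_5=P_2\parallel P_3', & S=\{2,3\}; &\quad R_5'=P_2\parallel P_3, & S=\{3,4\};\\
R_7=P_3'\parallel P_4', & S=\{1,2,3\}; &\quad R_7'=P_3'\parallel P_4, & S=\{0,1,2\}.
\end{array}
$$
Join the pieces listed below in series, and then identify the two terminals.
$$
\begin{array}{c|l|c}
n & \text{pieces} & \text{arcs}\\ \hline
8 & R_3,\ R_3',\ P_4 & 10\\
9 & R_3,\ R_5,\ P_3 & 11\\
10 & R_5,\ R_5',\ P_2 & 12\\
11 & R_5,\ R_7,\ P_1' & 13\\
12 & R_7,\ R_7' & 14\\
13 & R_5,\ R_5,\ R_5,\ P_1 & 16\\
14 & R_5',\ R_5',\ R_7 & 17
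\end{array}
$$
In each row the sets of the pieces are cyclic intervals with sum $\{1,2,3,4,5\}$. As this misses $0$, the graph is not colorable. Deleting an arc replaces one of the intervals by a longer one, so the sum becomes $\Z_6$.

\medskip

\noindent\textbf{Case 2: $n\geq15$.} For $k\geq2$ let $N_k$ consist of $k$ copies of $P_3\parallel P_3'$ in series. It has $5k+1$ vertices and $6k$ arcs, and $S(N_k)=\{0,3\}$. If an arc is deleted, the set becomes the sum of $\{0,3\}$ and four consecutive residues, which is $\Z_6$. Hence $N_k\parallel B$ is critical whenever $B$ has the following property: $S(B)$ is nonempty and disjoint from $\{0,3\}$, and $S(B-\alpha)$ meets $\{0,3\}$ for every arc $\alpha$.

By Table~\ref{tab:paths}, the property holds for $B_1=P_1$, for $B_2=P_2\parallel P_4$ and for $B_3=P_4\parallel P_4'$. We need two more graphs. Each consists of terminals $x,y$, two vertices $u,v$, and five internally disjoint paths:
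$$
\begin{array}{c|ccccc}
 & xu & yu & xv & yv & uv\\ \hline
B_4 & P_1 & P_2 & P_1 & P_2 & P_4'\\
 & (3,2) & (1,2) & (2,3) & (2,1) & (2,2)\\ \hline
B_5 & P_1 & P_2 & P_2 & P_3 & P_3\\
 & (3,3) & (1,4) & (2,5) & (2,2) & (2,3)
\end{array}
$$
The pair under a path is a choice of $(f(u),f(v))$ that, together with $f(x)=f(y)=0$, is permitted by the other four paths. So $0\in S(B_i-\alpha)$ for every arc $\alpha$ and $i=4,5$.

Now let $f(x)=0$. In $B_4$, the value $f(y)=0$ forces $f(u)=f(v)=2$, and $f(y)=3$ forces $f(u)=f(v)=1$. In $B_5$, the value $f(y)=0$ forces $f(u)=2$ and $f(v)\in\{3,4\}$, and $f(y)=3$ forces $f(u)=1$ and $f(v)\in\{2,3\}$. The path from $u$ to $v$ forbids all of these. On the other hand, $f(y)=5$ is possible, with $(f(u),f(v))=(1,2)$ in $B_4$ and $(2,2)$ in $B_5$. Thus $B_4$ and $B_5$ have the property.

The numbers of vertices and arcs of $N_k\parallel B_i$ for $i=1,\ldots,5$ are
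\begin{gather*}
(5k+1,6k+1),\quad (5k+5,6k+6),\quad (5k+7,6k+8),\\
(5k+8,6k+10),\quad (5k+9,6k+11).
\end{gather*}
Each pair has the form $(n,\lceil\frac{6n-2}{5}\rceil)$, and every $n\geq15$ occurs with some $k\geq2$.
\end{proof}

\subsection{The potential and reduced graphs}

A \textit{weighted graph} is a connected multigraph $G=(V,E)$, possibly with loops, in which every edge $e$ has a positive integer \textit{length} $\lambda(e)$. Functions on edges, such as $\lambda$, are extended to edge sets by summation. Fix a reference direction on each edge. For $a\in\Z^E$, an \textit{$a$-coloring} is a map $f:V\to\Z_6$ such that
$$f(y)-f(x)\in\{a_e,a_e+1,\ldots,a_e+\lambda(e)\}\pmod 6$$
for every edge $e$ directed from $x$ to $y$. We call $G$ \textit{flexible} if it has an $a$-coloring for every $a$. This does not depend on the reference directions.

For a nonempty set $F\subseteq E$, the \textit{quotient} $G_F$ has edge set $F$, with the same lengths, and arises by shrinking each component of $G-F$ to a vertex. If there are $c$ such components, then the cycle rank of $G_F$ is $r(F)=|F|-c+1$. The \textit{potential} of $F$ is
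$$\rho(F)=6r(F)-\lambda(F).$$
We write $\rho(G)=\rho(E)$, so that $\rho(G_F)=\rho(F)$. If all lengths are $1$, then $\rho(G)=5|E|-6|V|+6$. In that case the inequality $|E|\geq\frac{6|V|-2}{5}$ says that $\rho(G)\geq4$.

We call $G$ \textit{reduced} if none of its quotients, including $G=G_E$, is flexible. Quotients of a reduced graph are reduced. A reduced graph has no bridge $e$, because $G_{\{e\}}$ would be flexible.

\begin{lemma}\label{lem critical reduced}
If $\ora{G}$ is critical, then $G$ is $2$-connected, and $G$ with all lengths $1$ is reduced.
\end{lemma}

\begin{proof}
Colorings of different blocks can be combined after adding constants, so $G$ is $2$-connected. Let $F$ be a nonempty set of arcs and let $f_0$ be a $\Z_6$-coloring of $\ora{G}-F$. For an arc $e=xy$ of $F$ choose $a_e\equiv1-f_0(y)+f_0(x)\pmod 6$. Suppose that $G_F$ has an $a$-coloring $f_1$, and view $f_1$ as a map on $V$ that is constant on the components of $G-F$. Then $f_0+f_1$ is a $\Z_6$-coloring of $\ora{G}$, which is impossible.
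\end{proof}

\begin{lemma}\label{lem 2-cut}
Let $\{e,h\}$ be an edge cut of size $2$ in a reduced graph $G$. Let $G'$ arise by contracting $h$ and giving $e$ the length $\lambda(e)+\lambda(h)$. Then $G'$ is reduced, and it has the same cycle rank and potential as $G$.
\end{lemma}

\begin{proof}
The cycle rank and the total length are unchanged. If $e\notin F$, then $G'_F=G_F$. If $e\in F$, then $G'_F$ arises from $G_{F\cup\{h\}}$ by the same operation. It is therefore enough to show, for an arbitrary weighted graph $G$ with such a cut, that $G$ is flexible whenever $G'$ is.

Direct $e$ and $h$ into the same side $U$ of the cut. Given $a$, define $a'$ on $G'$ by $a'_e=a_e-a_h-\lambda(h)$, keeping the other values. An $a'$-coloring of $G'$, viewed as a map on $V(G)$, has difference $0$ along $h$. Its difference along $e$ can be written as $\alpha-\beta$ with integers $a_e\leq\alpha\leq a_e+\lambda(e)$ and $a_h\leq\beta\leq a_h+\lambda(h)$. Adding $\beta$ to all colors in $U$ gives an $a$-coloring of $G$.
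\end{proof}

Let $\Theta$ be the graph with two vertices and three parallel edges. We count one-vertex graphs as $3$-edge-connected, so that $3$-edge-connectivity passes to quotients.

\begin{lemma}[Gap Lemma]\label{lem gap}
Let $G$ be a reduced $3$-edge-connected weighted graph with at least one edge. Then
\begin{enumerate}[(i)]
\item $\rho(G)\geq2$ if $G$ is a single loop,
\item $\rho(G)\geq3$ if $G$ is $\Theta$ or $K_4$,
\item $\rho(G)\geq4$ in all other cases.
\end{enumerate}
\end{lemma}

The proof is by induction, and the following definition collects what the induction provides. A \textit{candidate} is a weighted graph $M=(V,E)$ with at least two vertices such that
\begin{enumerate}[(M1)]
\item $M$ is $3$-edge-connected and has no loop and no cut vertex,
\item $M$ is not flexible and $\rho(M)\leq3$,
\item every nonempty proper subset $F$ of $E$ has $\rho(F)\geq2$, and $\rho(F)\geq3$ if $|F|\geq2$.
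\end{enumerate}
In Lemmas~\ref{lem scaling}--\ref{lem K4} we fix a candidate $M$ and a vector $a$ for which $M$ has no $a$-coloring. We put $r=r(E)$.

\subsection{Shortest vectors}\label{sec lattice}

A \textit{dart} is an edge with one of its two directions, and $\bar e$ is the reverse of the dart $e$. In sums over $E$, edges carry their reference directions. A \textit{directed cycle} is a cycle of $M$, possibly a pair of parallel edges, together with a sense of traversal. We regard it as a set of darts. A \textit{circulation} is a real function $\gamma$ on darts with $\gamma(\bar e)=-\gamma(e)$ whose sum over the darts leaving any vertex is zero. Its sum over the darts leaving any vertex set is then zero as well. A directed cycle $C$ gives a circulation $\gamma_C$, equal to $1$ on the darts of $C$, to $-1$ on their reverses, and to $0$ elsewhere.

Let $\gamma_1,\ldots,\gamma_r$ be the basis of the space of circulations given by the fundamental cycles of a spanning tree. For a dart $e$ put
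$$\bw_e=(\gamma_1(e),\ldots,\gamma_r(e))^{\mathsf T}\in\Z^r .$$
If $M-F$ has $c$ components, then the circulations vanishing on $F$ form a space of dimension $|E|-|F|-|V|+c=r-r(F)$. So the vectors $\bw_e$ with $e\in F$ have rank $r(F)$. Expanding $\gamma_C$ in the basis, we also obtain a linear form $L_C$ on $\R^r$ with $L_C(\bw_e)=\gamma_C(e)$ for every dart $e$.

We share the potential of $M$ equally among the vertices, and each vertex shares its part equally among its edges. That is, for an edge $e$ with ends $x,y$ we set
$$\varepsilon(e)=\frac{\rho(M)}{|V|}\left(\frac1{\deg(x)}+\frac1{\deg(y)}\right)
\qquad\text{and}\qquad t(e)=\frac{\lambda(e)+\varepsilon(e)}{6}.$$
Then $\varepsilon(E)=\rho(M)$. Moreover, $\varepsilon(F)<\rho(F)$ for every nonempty proper subset $F$ of $E$. If $\rho(M)\leq0$, this is immediate from (M3). Otherwise $0<\varepsilon(e)\leq1$ for every edge and $\varepsilon(F)<3$, so (M3) applies again. Consequently
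\begin{equation}\label{eq interior}
t(E)=r\qquad\text{and}\qquad t(F)<r(F)\quad\text{for }\emptyset\neq F\subsetneq E .
\end{equation}

The next lemma is a standard scaling argument; compare~\cite{Barthe,Naserasr}. We include the proof because we need exact equalities.

\begin{lemma}\label{lem scaling}
There are positive numbers $s_e$, $e\in E$, such that the positive definite matrix $Q=\sum_{e\in E}s_e\bw_e\bw_e^{\mathsf T}$ satisfies $s_e\,\bw_e^{\mathsf T}Q^{-1}\bw_e=t(e)$ for every edge $e$.
\end{lemma}

\begin{proof}
For $\xi\in\R^E$ let
$$\Psi(\xi)=\log\det\Big(\sum_{e\in E}\exp(\xi_e)\,\bw_e\bw_e^{\mathsf T}\Big)-\sum_{e\in E}t(e)\xi_e .$$
With $s_e=\exp(\xi_e)$, the partial derivative of $\Psi$ in $\xi_e$ is $s_e\bw_e^{\mathsf T}Q^{-1}\bw_e-t(e)$. So it suffices to show that $\Psi$ attains a minimum. As $t(E)=r$, adding a constant to all coordinates does not change $\Psi$, and we may restrict attention to vectors with $\min_e\xi_e=0$.

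Let $\mu=\max_e\xi_e$. For $0\leq\theta<\mu$ the set $F_\theta=\{e:\xi_e>\theta\}$ is a nonempty proper subset of $E$. Select a basis $\{\bw_e:e\in J\}$ of $\R^r$ greedily, in order of decreasing $\xi_e$. Then $|J\cap F_\theta|=r(F_\theta)$. By the Cauchy--Binet formula and the integrality of the vectors, the determinant above is at least $\exp(\sum_{e\in J}\xi_e)$. Hence
$$\Psi(\xi)\geq\int_0^\mu\big(r(F_\theta)-t(F_\theta)\big)\,d\theta\geq\eta\mu,$$
where $\eta>0$ is the least of the differences $r(F)-t(F)$ in~\eqref{eq interior}. Thus $\Psi$ tends to infinity with $\mu$, and a minimum exists.
\end{proof}

Put $s_{\bar e}=s_e$, and give $\R^r$ the inner product $\ip{\bp}{\bq}=\bp^{\mathsf T}Q^{-1}\bq$, with norm $\|\cdot\|$. Then $s_e\|\bw_e\|^2=t(e)$. Every vector satisfies $\bp=QQ^{-1}\bp=\sum_{e\in E}s_e\ip{\bp}{\bw_e}\bw_e$, and applying $L_C$ gives
\begin{equation}\label{eq cycle}
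L_C(\bp)=\sum_{e\in C}s_e\ip{\bp}{\bw_e}.
\end{equation}

The coloring problem is encoded by the set
$$\Lambda=\Big\{\sum_{e\in E}z_e\bw_e\ :\ z_e\in a_e+\tfrac12\lambda(e)+6\Z\ \text{ for all }e\in E\Big\},$$
which is a translate of $6\Z^r$. If $\bp\in\Lambda$ is written in this form and $z_{\bar e}=-z_e$, then
\begin{equation}\label{eq z}
L_C(\bp)=\sum_{e\in C}z_e\in\tfrac12\lambda(C)+\Z .
\end{equation}

\begin{lemma}\label{lem violated}
For every $\bp\in\Lambda$ there is a directed cycle $C$ with $L_C(\bp)\geq\frac12\lambda(C)+1$.
\end{lemma}

\begin{proof}
Give each dart $e$ the integer cost $\frac12\lambda(e)-z_e$. If the lemma fails, then by~\eqref{eq z} every directed cycle has nonnegative cost. Traversing an edge $e$ and returning along it costs $\lambda(e)>0$, so every closed walk has nonnegative cost. Let $-f(x)$ be the least cost of a walk from a fixed root to $x$. For an edge $e$ from $x$ to $y$, the triangle inequalities for $e$ and $\bar e$ give
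$$z_e-\tfrac12\lambda(e)\leq f(y)-f(x)\leq z_e+\tfrac12\lambda(e).$$
Since $f$ takes integer values, it reduces modulo $6$ to an $a$-coloring, a contradiction.
\end{proof}

Call $\bp\in\Lambda$ \textit{shortest} if it has minimum norm in $\Lambda$. For such a vector and any dart $e$ we have $\|\bp-6\bw_e\|\geq\|\bp\|$, that is,
\begin{equation}\label{eq voronoi}
\ip{\bp}{\bw_e}\leq3\|\bw_e\|^2 .
\end{equation}
The dart $e$ is \textit{tight for $\bp$} if equality holds. In that case $\bp-6\bw_e$ is also shortest, and $\bar e$ is tight for it.

\begin{lemma}\label{lem hamilton}
The graph $M$ is cubic and $\rho(M)=3$. For every shortest vector $\bp$ there is a directed Hamiltonian cycle $C_\bp$ whose darts are all tight for $\bp$ and which satisfies $L_{C_\bp}(\bp)=\frac12\lambda(C_\bp)+1$.
\end{lemma}

\begin{proof}
Let $\bp$ be shortest and take $C$ from Lemma~\ref{lem violated}. By~\eqref{eq cycle} and~\eqref{eq voronoi},
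$$\frac{\lambda(C)}2+1\leq L_C(\bp)\leq3t(C)=\frac{\lambda(C)}2+\frac{\rho(M)}{|V|}\sum_{x\in V(C)}\frac1{\deg(x)}\leq\frac{\lambda(C)}2+1 .$$
The last step uses $\rho(M)\leq3$ and $\deg(x)\geq3$. So equality holds throughout. Equality in the second inequality makes every dart of $C$ tight. Equality in the last one means that $\rho(M)=3$, that $V(C)=V$, and that all degrees are $3$.
\end{proof}

\subsection{The structure of a candidate}\label{sec equality}

Fix a dart $e$ from $x$ to $y$. The function $h\mapsto\ip{\bw_e}{\bw_h}$ is a linear combination of $\gamma_1,\ldots,\gamma_r$, so it is a circulation. Its value on $e$ is $\|\bw_e\|^2$, which is positive because $e$ is not a bridge. By~\eqref{eq cycle}, the numbers $s_h\ip{\bw_e}{\bw_h}$ sum to $L_C(\bw_e)=0$ around every directed cycle $C$ of $M-e$. Hence there is a function $\varphi_e:V\to\R$ such that
\begin{equation}\label{eq ohm}
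s_h\ip{\bw_e}{\bw_h}=\varphi_e(u)-\varphi_e(v)\quad\text{for every dart $h$ of $M-e$ from $u$ to $v$.}
\end{equation}
In electrical terms, $\varphi_e$ is the voltage of a current of strength $\|\bw_e\|^2$ that flows from $y$ to $x$ through $M-e$. At each vertex other than $x$ and $y$, the value of $\varphi_e$ is a mean of its values at the neighbors, with positive weights. We refer to this as the \textit{mean value property}.

\begin{lemma}\label{lem currents}
Let $e$ be a dart from $x$ to $y$, and let $h$ be a dart of a different edge.
\begin{enumerate}[(i)]
\item The function $\varphi_e$ attains its maximum only at $y$ and its minimum only at $x$.
\item If $h$ leaves $x$ or enters $y$, then $\ip{\bw_e}{\bw_h}<0$.
\item We have $|\ip{\bw_e}{\bw_h}|<\|\bw_e\|^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The values of the circulation on the darts of $M-e$ leaving $x$ sum to $-\|\bw_e\|^2<0$. So $x$ has a neighbor with a larger value of $\varphi_e$, and the maximum is not attained at $x$. Suppose that it is attained at a vertex $u\neq y$. There is a path from $u$ to $x$ in $M-y$, and the mean value property carries the maximum along this path to $x$, a contradiction. The argument for the minimum is symmetric.

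(ii) This follows from (i) and~\eqref{eq ohm}.

(iii) There is nothing to prove if the inner product is zero. Otherwise we may reverse $h$ if necessary and assume that it goes from $u$ to $v$ with $\varphi_e(u)>\varphi_e(v)$. Let $U$ be the set of vertices at which $\varphi_e$ is at least $\varphi_e(u)$. Then $y\in U$ and $x\notin U$. On the darts other than $\bar e$ that leave $U$, the circulation takes positive values with sum $\|\bw_e\|^2$. One of these darts is $h$, and by $3$-edge-connectivity there is at least one more.
\end{proof}

\begin{lemma}\label{lem exchange}
Let $\bp$ be a shortest vector.
\begin{enumerate}[(i)]
\item The darts that are tight for $\bp$ are exactly those of $C_\bp$.
\item Let $e\in C_\bp$ and $\bq=\bp-6\bw_e$. Then $\bar e\in C_\bq$. Any other edge $h$ that is used by both $C_\bp$ and $C_\bq$, in whichever directions, satisfies $\ip{\bw_e}{\bw_h}=0$ and has no end in common with $e$.
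\end{enumerate}
\end{lemma}

\begin{proof}
(i) If distinct darts $e$ and $h$ are tight for $\bp$, then
$$\|\bp\|^2\leq\|\bp-6\bw_e-6\bw_h\|^2=\|\bp\|^2+72\ip{\bw_e}{\bw_h}.$$
By Lemma~\ref{lem currents}(ii), they cannot leave the same vertex. But $C_\bp$ already contains a tight dart leaving each vertex.

(ii) The vector $\bq$ is shortest and $\bar e$ is tight for it, so $\bar e\in C_\bq$ by (i). Each of $\ip{\bp}{\bw_h}$ and $\ip{\bq}{\bw_h}$ equals $\pm3\|\bw_h\|^2$, and their difference is $6\ip{\bw_e}{\bw_h}$. So $\ip{\bw_e}{\bw_h}$ is $0$ or $\pm\|\bw_h\|^2$. Lemma~\ref{lem currents}(iii), with the roles of $e$ and $h$ exchanged, leaves only $0$. The last assertion now follows from Lemma~\ref{lem currents}(ii).
\end{proof}

\begin{lemma}\label{lem shape}
The graph $M$ is $\Theta$ or $K_4$.
\end{lemma}

\begin{proof}
Suppose that $M\neq\Theta$. Being cubic and $3$-edge-connected, $M$ is then simple and has at least four vertices.

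We first show that every dart lies on $C_\bp$ for some shortest $\bp$. Let $e\in C_\bp$ and $\bq=\bp-6\bw_e$. Then $\bar e\in C_\bq$. At either end of $e$, each of $C_\bp$ and $C_\bq$ uses one of the two remaining edges, and by Lemma~\ref{lem exchange}(ii) they use different ones. So if an edge lies on one of the cycles in question, then so do both of its darts and all adjacent edges. The assertion follows since $M$ is connected.

Now let $y$ be any vertex, and let $x,y_1,y_2$ be its neighbors in any order. We show that $y_1$ and $y_2$ are adjacent, which implies $M=K_4$. Let $e$ be the dart from $x$ to $y$, choose a shortest $\bp$ with $e\in C_\bp$, and let $\bq=\bp-6\bw_e$. Two Hamiltonian cycles of a cubic graph share an edge at every vertex. By Lemma~\ref{lem exchange}(ii) and~\eqref{eq ohm}, every vertex other than $x$ and $y$ therefore has a neighbor with the same value of $\varphi_e$.

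Let $W$ be the set on which the restriction of $\varphi_e$ to $V\setminus\{y\}$ is largest. By Lemma~\ref{lem currents}(i), $x\notin W$. A vertex of $W\setminus\{y_1,y_2\}$ is not adjacent to $y$, so by the mean value property all its neighbors lie in $W$. If $y_i\in W$, then $y_i$ has one neighbor of larger value, namely $y$, and one of equal value. Its third neighbor must have a smaller value. Thus exactly one edge at $y_i$ stays in $W$ and exactly two leave $W$.

At least three edges leave $W$, so both $y_1$ and $y_2$ lie in $W$. At most two edges leave $W\setminus\{y_1,y_2\}$, so this set is empty. The edge at $y_1$ that stays in $W$ must therefore be $y_1y_2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem gap}]
We use induction on the number of edges. If there is only one, it is a loop. A loop of length at least $5$ is flexible, so $\rho(G)\geq6-4=2$.

Let $G$ have at least two edges, and suppose that $\rho(G)\leq3$. Then (M2) holds, and (M3) holds by the induction hypothesis applied to the quotients of $G$. If $G$ had a loop or a cut vertex, it would be the union of two connected subgraphs with exactly one common vertex and with disjoint nonempty edge sets $F_1,F_2$. This would give $\rho(G)=\rho(F_1)+\rho(F_2)\geq4$. So $G$ is a candidate. By Lemmas~\ref{lem hamilton} and~\ref{lem shape}, $\rho(G)=3$ and $G$ is $\Theta$ or $K_4$, as required.
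\end{proof}

\subsection{The exceptional graphs}\label{sec exceptions}

When the candidate is $K_4$, the shortest vectors also determine the lengths.

\begin{lemma}\label{lem K4}
Suppose that $M=K_4$, and let $\bp$ be a shortest vector.
\begin{enumerate}[(i)]
\item Every directed triangle $T$ satisfies $L_T(\bp)=\pm3$.
\item Replacing each edge $e$ by a path of length $\lambda(e)$ gives the underlying graph of $\ora{E}_1$, $\ora{E}_2$ or $\ora{E}_3$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) As $r=3$ and $\rho(M)=3$, the total length is $15$. Name the vertices so that $C=C_\bp$ is $(1,2,3,4)$. Up to direction, the other Hamiltonian cycles are $D=(1,2,4,3)$ and $D'=(2,3,1,4)$. By Lemma~\ref{lem exchange}(ii), the cycle belonging to $\bp-6\bw_{12}$ is the reverse of $D$, and the cycle belonging to $\bp-6\bw_{34}$ is $D$. Since $L_D(\bw_{12})=1$ and $L_D(\bw_{34})=-1$, Lemma~\ref{lem hamilton} gives
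$$6-L_D(\bp)=\tfrac12\lambda(D)+1=6+L_D(\bp).$$
Hence $L_D(\bp)=0$ and $\lambda(D)=10$. Rotating the names of the vertices, we get $L_{D'}(\bp)=0$ and $\lambda(D')=10$. The three cycles have total length $30$, so $\lambda(C)=10$ and $L_C(\bp)=6$.

For $T=(1,2,3)$ we have $2\gamma_T=\gamma_C+\gamma_D+\gamma_{D'}$, whence $L_T(\bp)=3$. Every directed triangle is obtained from this one by rotation and possibly reversal.

(ii) Every Hamiltonian cycle has length $10$, so the lengths of any two disjoint edges sum to $5$. Thus there are exactly three edges of odd length, and they meet pairwise. By (i) and~\eqref{eq z}, every triangle has even length. So the odd edges form a star. Their lengths lie in $\{1,3\}$ and determine all other lengths.

If the star has lengths $1,1,3$, then the set $F$ of edges at the other end of its longest edge has lengths $3,4,4$. This gives $\rho(F)=12-11=1$, contrary to (M3). The stars with lengths $(1,1,1)$, $(3,3,3)$ and $(3,3,1)$ give the three rows of Table~\ref{tab:E}, with center $v_4$.
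\end{proof}

Critical graphs of cycle rank at most $2$ can be handled directly.

\begin{lemma}\label{lem small rank}
A critical oriented graph on $n$ vertices with at most $n+1$ arcs is push equivalent to $\ora{C}_{-4}$.
\end{lemma}

\begin{proof}
The graph is $2$-connected, so it is a cycle or consists of three paths in parallel. By Observation~\ref{obs paths}, an oriented cycle is colorable unless it has length $4$ and an odd number of backward arcs. Such a cycle is push equivalent to $\ora{C}_{-4}$.

Suppose that there are three paths, with sets $S_1,S_2,S_3$. By criticality, these sets meet pairwise but have no common element. In particular none contains another, so all three appear in Table~\ref{tab:paths}. We may assume that the first two paths have lengths of the same parity. Then $S_1,S_2$ are the sets of one of the pairs
$$(P_3,P_3'),\qquad(P_2,P_4),\qquad(P_2',P_4'),\qquad(P_4,P_4'),$$
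and $S_1\cap S_2$ is $\{0,3\}$, $\{2,4\}$, $\{1,5\}$ or $\{1,2,4,5\}$, respectively. The set $S_3$ avoids this intersection. So it is $S(P_1)$ or $S(P_1')$ in the first case, $S(P_2')$ in the second and $S(P_2)$ in the third, while the fourth case leaves no possibility. Each time, $S_3$ is disjoint from $S_1$ or $S_2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th main}]
Lemma~\ref{lem tight} gives the examples, and Lemma~\ref{lem small rank} gives the bound $n+2$. It remains to consider a critical $\ora{G}$ with cycle rank $r\geq3$ such that $\rho(G)\leq3$ when all lengths are $1$. We show that it is push equivalent to some $\ora{E}_i$.

By Lemma~\ref{lem critical reduced}, $G$ is $2$-connected and reduced. Suppress its vertices of degree $2$, and give each edge of the resulting graph $M$ the length of the path that it replaces. Each suppression is an instance of Lemma~\ref{lem 2-cut}, so $M$ is reduced, has cycle rank $r$, and satisfies $\rho(M)\leq3$. Having minimum degree at least $3$, it has at most $3r-3$ edges.

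Continue to apply Lemma~\ref{lem 2-cut} until the graph is $3$-edge-connected. By the Gap Lemma and $r\geq3$, the outcome is $K_4$. Thus $r=3$, so $M$ has at most six edges and no further contraction took place. Hence $M=K_4$. The Gap Lemma, applied to the quotients of $M$, shows that $M$ is a candidate. By Lemma~\ref{lem K4}(ii), we may identify $G$ with the underlying graph of $\ora{E}_i$ for some $i\in\{1,2,3\}$.

Consider any orientation of $G$ that is not colorable. For a dart $e$ of $M$, let $b_e$ be the number of arcs on the corresponding path that point against $e$. Put $a_e=\lambda(e)+3b_e$ for the reference directions. By Observation~\ref{obs paths}, $M$ has no $a$-coloring. For this $a$, the numbers in~\eqref{eq z} satisfy
$$z_e\equiv\tfrac32\lambda(e)+3b_e\pmod 6 .$$
This holds for both darts of an edge, because $b_e+b_{\bar e}=\lambda(e)$. Summing over a directed triangle $T$ of $M$ and using Lemma~\ref{lem K4}(i), we obtain
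$$\sum_{e\in T}b_e\equiv\tfrac12\lambda(T)+1\pmod2 .$$

The right-hand side does not depend on the orientation. The congruence applies to $\ora{G}$ and, by Observation~\ref{obs E}, to $\ora{E}_i$. So the set of edges on which these two orientations differ meets each of the four subdivided triangles in an even number of edges. These four cycles span the binary cycle space of $G$, so that set is an edge cut, possibly empty. Pushing one side of the cut turns $\ora{G}$ into $\ora{E}_i$.
\end{proof}

\end{document}
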